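# The exact threshold for harmless delays in Lotka–Volterra invasion waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Ruan showed that the diffusive $n$-species Lotka–Volterra competition system with distributed delays has waves from $0$ to the coexistence state, whatever the delays, provided a certain matrix norm is less than one. We find the exact condition: the spectral radius $\rho$ of that matrix must be at most one. If $\rho\le1$, every wave converges to the equilibrium. If $\rho>1$, then for generic large delay kernels no wave of any speed does. We also construct waves with arbitrarily prescribed tail amplitudes at every admissible speed, without instantaneous self-limitation. In an explicit range of speeds we show that the amplitudes classify the waves.

## 1. Introduction

### Setting

For $i=1,\dots,n$ and $x\in\mathbb R$, consider

$$
\partial_tu_i=d_i\partial_x^2u_i+r_iu_i\Big[1-\alpha_iu_i-\sum_{j=1}^n\int_{[0,\tau]}u_j(x,t-s)\,\eta_{ij}(ds)\Big].\tag{1}
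$$

Here $d_i,r_i>0$ and $\alpha_i\ge0$. Each $\eta_{ij}$ is a finite nonnegative measure of total mass $b_{ij}$, and $\eta_{ii}(\{0\})=0$. Put

$$A=\operatorname{diag}(\alpha_i),\qquad B=(b_{ij}),\qquad C=(c_{ij})=A+B.$$

Our only standing assumption is that $c_{ii}>0$ for all $i$. This is the system of Lin and Ruan [1], in whose notation $\alpha_i=a_ic_{ii}$.

A **wave** of speed $c>0$ is a bounded $C^2$ solution $u=\psi(x+ct)$ with all components positive and $\psi(-\infty)=0$. Thus

$$
d_i\psi_i''-c\psi_i'+r_i\psi_i(1-V_i[\psi])=0,\qquad V_i[\psi]=\alpha_i\psi_i+\sum_j\eta_{ij}*\psi_j,\tag{2}
$$

where $(\eta*f)(\xi)=\int f(\xi-cs)\,\eta(ds)$. Define

$$c^*=\max_i2\sqrt{d_ir_i},\qquad \rho=\text{the spectral radius of }A^{-1}B,$$

with $\rho=\infty$ if some $\alpha_i=0$.

### Previous results

Lin and Ruan [1] constructed a wave for each $c>c^*$ when all $\alpha_i>0$. They proved that it converges to the positive equilibrium if

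$$
\max_i\sum_j b_{ij}/\alpha_j<1.\tag{LR}
$$

They also proved nonexistence results for $c<c^*$, and treated $c=c^*$ when $n=1$. Critical waves for delayed competitive systems were later constructed by upper and lower solutions [2, 3], so we do not claim the critical speed alone as new.

More is known in special cases.

* **One species.** Waves exist for every kernel exactly when $c\ge c^*$ [4, 5], and they are unique up to translation [6]. For $u_t=u_{xx}+u(1-u(x,t-\tau))$ with large $\tau$, no wave converges to $1$ [4].
* **Two species, no delay.** Under weak competition, Tang and Fife [7] obtained monotone waves for $c\ge c^*$. Chen, Hsiao and Wang [8] obtained nonmonotone waves for $c\ge c^*$ when a coefficient is close enough to the boundary of the weak competition range, and front-pulse waves on that boundary.
* **No diffusion.** Weak diagonal dominance is the sharp condition for delay-independent stability of Lotka–Volterra delay equations (Hofbauer and So [9]; Faria [10] for distributed delays). These results suggest the threshold $\rho=1$, but they do not concern waves.

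I know of no earlier necessary and sufficient delay-independent criterion for waves of (1).

### New results

For $c\ge c^*$, let $0<\gamma_i\le\Gamma_i$ be the roots of $d_i\lambda^2-c\lambda+r_i$, and put $\kappa_i=\Gamma_i-\gamma_i$. A wave has **amplitude** $p\in(0,\infty)^n$ if, as $\xi\to-\infty$,

$$
\psi_i(\xi)\sim p_i\kappa_i^{-1}e^{\gamma_i\xi}\quad(\kappa_i>0),\qquad \psi_i(\xi)\sim p_i|\xi|e^{\gamma_i\xi}\quad(\kappa_i=0).
$$

**Theorem 1 (existence).** There is no wave of speed $c<c^*$. For each $c\ge c^*$, every wave has an amplitude, and every $p\in(0,\infty)^n$ is the amplitude of a wave.

No instantaneous self-limitation, weak competition or smallness of delays is assumed.

A vector $u^*\ge0$ is a **saturated equilibrium** if $\sigma:=Cu^*-\mathbf 1\ge0$ and $\sigma_iu_i^*=0$ for all $i$. Every positive equilibrium is saturated.

**Theorem 2 (convergence).** Suppose that $\rho\le1$ and $\det C\ne0$. Then there is exactly one saturated equilibrium $u^*$, and every wave satisfies $\psi(+\infty)=u^*$.

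The condition $\det C\neq0$ is automatic when $\rho<1$.

For the converse, let $\mathcal P_\tau$ be the set of $n$-tuples $k=(k_i)$ of positive continuous probability densities on $[\tau-1,\tau]$, with the uniform topology. It is an open subset of an affine Banach space, so its meagre subsets have dense complement.

**Theorem 3 (converse).** Fix $d_i,r_i,A,B$. Suppose that $\det C\ne0$, that $u^*=C^{-1}\mathbf 1$ is positive, and that $1<\rho\le\infty$. Then for all sufficiently large $\tau$, and all $k$ outside a meagre subset of $\mathcal P_\tau$, system (1) with $\eta_{ij}(ds)=b_{ij}k_i(s)\,ds$ has **no wave of any speed** with $\psi(+\infty)=u^*$.

Together these give the sharp form of the Lin–Ruan theorem.

**Main Theorem.** Fix $d_i,r_i,A,B$ with $\det C\neq0$ and $u^*=C^{-1}\mathbf 1$ positive. The following are equivalent.

1. $\rho\le1$.
2. For all $\tau$, all delay measures with masses $B$, and all $c\ge c^*$, waves of speed $c$ exist and all of them connect $0$ to $u^*$.
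3. For all $\tau$ and all delay measures with masses $B$, some wave of some speed connects $0$ to $u^*$.

Condition (LR) says that $\|BA^{-1}\|_\infty<1$, so it implies $\rho<1$. An example covered here but not by (LR) is

$$A=I,\qquad B=\begin{pmatrix}1/2&5/4\\1/5&1/2\end{pmatrix}.$$

Here $\rho=1$ and $u^*=(1/8,13/20)$, while the left side of (LR) is $7/4$.

We prove two further results. Put $c^\sharp=\min_{\lambda>0}\max_i(d_i\lambda+r_i/\lambda)$. Then $c^\sharp\geq c^*$, with equality if all $d_i$ are equal or all $r_i$ are equal.

**Theorem 4 (classification).** If $\rho<2$ and $c\ge c^\sharp$, the amplitude is a bijection from the set of waves of speed $c$ onto $(0,\infty)^n$.

**Corollary 5 (nonmonotone waves).** Under the hypotheses of Theorem 2, suppose that $u_i^*<1/c_{ii}$ for some $i$. Then for every $c\ge c^*$ there is a wave from $0$ to $u^*$ whose $i$th component is not monotone.

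The hypothesis holds whenever $u^*$ is positive and $c_{ij}>0$ for some $j\ne i$. For two undelayed species, this extends the existence of nonmonotone waves in [8] to the whole weak competition range.

We do not settle convergence when $\det C=0$, or uniqueness when $c^*\le c<c^\sharp$.

## 2. Proof of Theorem 1

Suppose $\psi$ is a wave with $c<2\sqrt{d_ir_i}$. Then $v=e^{-c\xi/(2d_i)}\psi_i$ solves $v''+Qv=0$ with $Q(-\infty)>0$. By Sturm comparison $v$ has zeros, a contradiction. From now on $c\ge c^*$.

Fix $i$ and drop it from the notation. With $h=e^{-\gamma\xi}\psi_i$ and $W=(r_i/d_i)V_i[\psi]$, equation (2) becomes

$$
J=\kappa h-h',\qquad J'=-Wh.\tag{3}
$$

In particular, for $\xi\le b$,

$$
h(\xi)=e^{\kappa(\xi-b)}h(b)+\int_\xi^be^{\kappa(\xi-t)}J(t)\,dt.\tag{4}
$$

Suppose that $h,J,W\ge0$ solve (3) on $(-\infty,b]$ and that $W$ decays exponentially at $-\infty$. Then $J$ is nonincreasing, so $h(\xi)\le h(b)+(b-\xi)J(\xi)$. Gronwall's inequality gives

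$$
J(-\infty)\le\Big(J(b)+h(b)\int_{-\infty}^bW\Big)\exp\int_{-\infty}^b(b-t)W(t)\,dt<\infty.\tag{5}
$$

If $J(-\infty)=p>0$, then (4) shows that $h\to p/\kappa$ when $\kappa>0$, and $h\sim p|\xi|$ when $\kappa=0$. Having amplitude $p$ is therefore equivalent to

$$
\kappa h(\xi)-h'(\xi)=p-\int_{-\infty}^\xi Wh.\tag{6}
$$

**Lemma 6.** For every wave, $\psi_i'/\psi_i$ is bounded on $\mathbb R$ and tends to $\gamma_i$ at $-\infty$. Every wave has an amplitude.

*Proof.* Both $\psi_i$ and $d_i\psi_i''-c\psi_i'$ are bounded. The mean value theorem and Gronwall's inequality on unit intervals show that $\psi_i'$ is bounded. Hence $h,J\to0$ at $+\infty$, and $J$ is positive and decreasing. Letting $b\to\infty$ in (4) gives $\kappa h\le J$. Thus $q=-h'/h=\gamma-\psi_i'/\psi_i$ is nonnegative, and

$$q'=q^2+\kappa q-W.$$

If $W\le\delta^2$ on $[\xi,\xi+1/\delta]$, then $q(\xi)<2\delta$. Otherwise $q'\ge\frac34q^2$ on this interval, and $q$ blows up inside it. Since $W$ is bounded and $W(-\infty)=0$, it follows that $q$ is bounded and $q(-\infty)=0$.

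So all components of $\psi$ decay exponentially at $-\infty$, and (5) gives $0<J(-\infty)<\infty$. ∎

Now fix $p\in(0,\infty)^n$. We first solve the problem on a half-line.

**Step 1: a half-line problem.** For $\ell>0$, let

$$\mathcal K=\{\varphi\in C((-\infty,\ell];\mathbb R^n):0\le\varphi_i(\xi)\le p_i(\ell-\xi)e^{\gamma_i\xi}\},$$

with the supremum norm. Given $\varphi\in\mathcal K$, put $W=(r_i/d_i)V_i[\varphi]$. Let $(\tilde h,\tilde J)$ solve (3) with $\tilde h(\ell)=0$ and $\tilde J(\ell)=1$.

By (3) and (4), for $\xi<\ell$ we have $\tilde h>0$, $\tilde J\ge1$ and $\kappa\tilde h\le\tilde J$. By (5), $\tilde J(-\infty)$ is bounded uniformly in $\varphi$. Set

$$h_i=p_i\tilde h/\tilde J(-\infty),\qquad (S\varphi)_i=e^{\gamma_i\xi}h_i.$$

Then $h_i$ satisfies (6), and

$$0\le-h_i'\le p_i.\tag{7}$$

Hence $S\mathcal K\subset\mathcal K$. The image is equi-Lipschitz and uniformly small near $-\infty$, so it is relatively compact. The map $S$ is continuous, by continuous dependence for (3) and dominated convergence in $\tilde J(-\infty)=1+\int W\tilde h$. Schauder's theorem gives a fixed point $\psi^\ell$. It solves (2) and is positive on $(-\infty,\ell)$.

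**Step 2: bounds independent of $\ell$.** We adapt a scalar argument from [5]. By (7), $(\psi^\ell_i)'\le\gamma_i\psi_i^\ell$. Therefore

$$V_i[\psi^\ell]\ge\psi_i^\ell/R_i,\qquad R_i=e^{\gamma_ic\tau}/c_{ii}.$$

The function $\psi_i^\ell$ attains its maximum at an interior point, where (2) gives $V_i[\psi^\ell]\le1$. Together with (7), this yields

$$
\psi_i^\ell\le R_i,\qquad h_i(\xi)\le R_ie^{-\gamma_ib}+p_i(b-\xi)\quad(\xi\le b\le\ell).\tag{8}
$$

**Step 3: the limit.** By (2), (7) and (8), a subsequence of $\psi^\ell$ converges in $C^2_{\rm loc}$, as $\ell\to\infty$, to a bounded nonnegative solution $\psi$ of (2). Estimate (8) with $b=0$ gives $\psi(-\infty)=0$ and allows dominated convergence in (6).

Since $p_i>0$, (6) shows that $\psi_i\not\equiv0$. A zero of $\psi_i$ would be a double zero of a nontrivial solution of a linear second-order ODE, so $\psi_i>0$. Thus $\psi$ is a wave of amplitude $p$. ∎

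## 3. Proof of Theorem 2

The map $u\mapsto\big(c_{ii}^{-1}\max\{0,1-\sum_{j\ne i}c_{ij}u_j\}\big)_i$ sends $\prod_i[0,1/c_{ii}]$ into itself. By Brouwer's theorem it has a fixed point, which is a saturated equilibrium.

Let $u^*$ be any saturated equilibrium, let $\psi$ be any wave, and put $y=\psi-u^*$. We prove that $y\in L^2(0,\infty)$. Since $y'$ is bounded, this gives $y(+\infty)=0$. Since waves exist, it also gives uniqueness of $u^*$.

Write $\|\cdot\|_T$ for the $L^2(0,T)$ norm. Constants $K$ do not depend on $T$.

**Step 1: an entropy inequality.** We use the classical Volterra function. Put

$$H_i=d_iy_i\frac{\psi_i'}{\psi_i}-c(\psi_i-u_i^*\log\psi_i).$$

Since $V_i[\psi]-1=\sigma_i+V_i[y]$ and $\sigma_iy_i=\sigma_i\psi_i$, equation (2) gives

$$H_i'=d_iu_i^*(\psi_i'/\psi_i)^2+r_i\big(\sigma_i\psi_i+y_iV_i[y]\big).$$

By Lemma 6, $H_i$ is bounded above. No positive lower bound on $\psi_i$ is needed for this. Hence

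$$
\int_0^T\big(\sigma_i\psi_i+y_iV_i[y]\big)\le K.\tag{9}
$$

**Step 2: reduction to one block.** Order the species so that $A^{-1}B$ is block lower triangular, with diagonal blocks that are irreducible or equal to the $1\times1$ zero matrix. We argue by induction on the blocks. Let $I$ be a block, and assume that $y_j\in L^2(0,\infty)$ for all $j$ in earlier blocks.

For $i\in I$, put

$$z_i=\alpha_i^{-1}\sum_{j\in I}\eta_{ij}*y_j,\qquad g_i=y_i+z_i.$$

Then $V_i[y]=\alpha_ig_i+e_i$ with $e_i\in L^2(0,\infty)$. In the rest of the proof all indices range over $I$, and $y_I=(y_i)_{i\in I}$.

Since $\rho\le1$, the Perron–Frobenius theorem gives positive vectors $v,w$ with

$$\sum_jb_{ij}v_j\le\alpha_iv_i,\qquad \sum_iw_ib_{ij}/\alpha_i\le w_j.$$

By Cauchy–Schwarz,

$$z_i^2\le\frac{v_i}{\alpha_i}\sum_j\frac{\eta_{ij}*(y_j^2)}{v_j}.$$

Put $m_i=w_i/v_i$. Since $y$ is bounded, $\int_0^T\eta_{ij}*(y_j^2)\le b_{ij}\|y_j\|_T^2+K$. Therefore

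$$\sum_im_i\|z_i\|_T^2\le\sum_im_i\|y_i\|_T^2+K.$$

The identity $2y_ig_i=g_i^2+y_i^2-z_i^2$ now gives

$$2\sum_im_i\int_0^Ty_ig_i\ge\sum_im_i\|g_i\|_T^2-K.$$

Multiply (9) by $m_i/\alpha_i$, sum, and apply Cauchy–Schwarz to $\int y_ie_i$. We obtain

$$
\|g\|_T^2+\sum_i\sigma_i\int_0^T\psi_i\le K(1+\|y_I\|_T).\tag{10}
$$

**Step 3: closing the estimate.** Put

$$f_i=d_i\psi_i''-c\psi_i'=r_i\psi_i(\sigma_i+\alpha_ig_i+e_i).$$

By (10) and the boundedness of $\psi$, we have $\|f\|_T^2\le K(1+\|y_I\|_T)$. Also

$$c\|\psi_i'\|_T^2=\Big[\tfrac{d_i}2(\psi_i')^2\Big]_0^T-\int_0^Tf_i\psi_i',$$

so $\|y_I'\|_T^2\le K(1+\|y_I\|_T)$.

The diagonal block $C_I$ of $C$ is invertible, because $\det C$ is the product of the determinants of the diagonal blocks. Moreover,

$$(C_Iy_I)_i=\alpha_ig_i+\sum_j\int\big[y_j-y_j(\cdot-cs)\big]\,\eta_{ij}(ds),$$

and $\|y_j-y_j(\cdot-cs)\|_T\le K(1+\|y_j'\|_T)$ for $0\le s\le\tau$. Hence

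$$\|y_I\|_T^2\le K\big(1+\|g\|_T^2+\|y_I'\|_T^2\big)\le K(1+\|y_I\|_T).$$

So $\|y_I\|_T$ is bounded in $T$, which completes the induction. ∎

## 4. Proof of Theorem 3

Instability of $u^*$ does not by itself exclude a connection, since a wave could lie on the stable manifold. We show that a connection imposes more conditions than the wave has free parameters, and that changing the kernel violates them. The argument is in the spirit of Smale's transversality method [11], but requires no hyperbolicity of $u^*$.

Use the variable $t=\xi/c$, and put $\varepsilon=c^{-2}$. By Theorem 1, $0<\varepsilon\le\varepsilon_*:=(c^*)^{-2}$. The wave equation becomes

$$
\varepsilon d_i\psi_i''-\psi_i'+r_i\psi_i(1-V_i^k[\psi])=0,\qquad V_i^k[\psi]=\alpha_i\psi_i+k_i*(B\psi)_i,\tag{11}
$$

where $*$ is now ordinary convolution. Write $\hat k_i(\lambda)=\int e^{-\lambda s}k_i(s)\,ds$. The linearization at $u^*$ has symbol $-\operatorname{diag}(r_iu_i^*)\Delta(\lambda)$, where

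$$
\Delta(\lambda)=D_\varepsilon(\lambda)+\operatorname{diag}(\hat k_i(\lambda))B,\qquad D_\varepsilon(\lambda)=\operatorname{diag}\Big(\alpha_i+\frac{\lambda-\varepsilon d_i\lambda^2}{r_iu_i^*}\Big).
$$

Set $N=4n+2$.

### 4.1. Many unstable roots

**Lemma 7.** There is $\tau_0\geq2$ such that, for all $\tau\ge\tau_0$, $k\in\mathcal P_\tau$ and $\varepsilon\in[0,\varepsilon_*]$, the function $\det\Delta$ has at least $N$ distinct zeros with positive real part.

*Proof.* The polynomial $\det(A+\zeta B)$ is nonzero at $\zeta=1$. It has a root in the open unit disc, namely $-1/\rho$ if $A$ is invertible and $0$ otherwise. By Rouché's theorem we can fix a small $\omega>0$ such that

$$Q(\zeta)=\det\big(D_\varepsilon(\mathrm i\omega)+\zeta\operatorname{diag}(g_i)B\big)$$

has a root in the open unit disc whenever $\varepsilon\in[0,\varepsilon_*]$ and $|g_i-1|\le\omega$ for all $i$. The diagonal entries of $D_\varepsilon(\mathrm i\omega)$ have nonzero imaginary part, so $Q(0)\ne0$.

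Write $\hat k_i(\lambda)=e^{-\lambda\tau}g_i(\lambda)$. Then $|g_i(\mathrm i\omega)-1|\le\omega$ and $|g_i'(\lambda)|\le e^{|\lambda|}$.

Suppose the lemma fails along a sequence $(\tau_m,k^m,\varepsilon_m)$ with $\tau_m\to\infty$. Passing to a subsequence, we may assume that $\varepsilon_m\to\varepsilon$, $g_i^m(\mathrm i\omega)\to g_i$ and $e^{-\mathrm i\omega\tau_m}\to\beta$, where $|\beta|=1$. Then, locally uniformly in $z\in\mathbb C$,

$$\det\Delta_m(\mathrm i\omega+z/\tau_m)\to Q(\beta e^{-z}).$$

The limit is not identically zero and has infinitely many zeros with $\operatorname{Re}z>0$. Hurwitz's theorem gives a contradiction. ∎

Fix $\tau\ge\tau_0$. Let $\mathcal S$ be the set of triples $(\psi,\varepsilon,k)$ such that $\psi$ is a wave of (11) with $\psi(+\infty)=u^*$. We must show that the projection of $\mathcal S$ to $\mathcal P_\tau$ is meagre.

For rational $\theta\in(0,\min_ir_i)$, let $\mathcal S_\theta\subset\mathcal S$ consist of the triples for which $\det\Delta$ has no zero on $\operatorname{Re}\lambda=\theta$ and at least $N$ distinct zeros to the right of this line. The entire function $\det\Delta$ has finitely many zeros in $\operatorname{Re}\lambda\ge0$, since $|\hat k_i|\le1$ there and the diagonal entries of $D_\varepsilon$ tend to infinity. So Lemma 7 gives $\mathcal S=\bigcup_\theta\mathcal S_\theta$, and it suffices to treat one $\theta$.

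Define the Hilbert spaces

$$Y=L^2(\mathbb R,e^{-2\theta t}dt;\mathbb R^n),\qquad X=\{z:z,z',z''\in Y\}.$$

By Lemma 6, $\psi_i'/\psi_i\to c\gamma_i=r_i+d_i\gamma_i^2>\theta$ as $t\to-\infty$. Also $\psi_i'$ and $\psi_i''$ are $O(\psi_i)$. So every wave belongs to $X$. Give $\mathcal S_\theta$ the metric

$$\|\psi-\tilde\psi\|_X+\|\psi-\tilde\psi\|_\infty+|\varepsilon-\tilde\varepsilon|+\|k-\tilde k\|_\infty.$$

This metric space is separable, because the profiles have limits at $\pm\infty$. It therefore suffices to show that **each point $(\psi^0,\varepsilon_0,k^0)\in\mathcal S_\theta$ has a neighbourhood whose projection to $\mathcal P_\tau$ is nowhere dense.**

Fix such a point. Let $E$ be the space of $h\in C([\tau-1,\tau];\mathbb R^n)$ with $\int h=0$. Define $L:X\to Y$ and $G:E\to Y$ by

$$
\begin{aligned}
(Lz)_i&=\varepsilon_0d_iz_i''-z_i'+r_i(1-V_i^{k^0}[\psi^0])z_i-r_i\psi_i^0V_i^{k^0}[z],\\
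(Gh)_i&=-r_i\psi_i^0\,\big(h_i*(B\psi^0)_i\big).
\end{aligned}
$$

### 4.2. The index

**Lemma 8.** $L$ is Fredholm, of index at most $-2$.

*Proof.* We may complexify. Define

$$(L_-z)_i=\varepsilon_0d_iz_i''-z_i'+r_iz_i,\qquad (L_+z)_i=\varepsilon_0d_iz_i''-z_i'-r_iu_i^*V_i^{k^0}[z].$$

Their symbols are invertible on $\operatorname{Re}\lambda=\theta$, with inverses $O(|\lambda|^{-2})$. By Plancherel's theorem, $L_\pm:X\to Y$ are isomorphisms.

Put $L_0=\mathbf 1_{t<0}L_-+\mathbf 1_{t>0}L_+$. By Rellich's theorem, multiplication by a bounded function tending to zero at $\pm\infty$ is compact from weighted $H^1$ to $Y$. Hence $L-L_0$ is compact, and it suffices to treat $L_0$.

Choose smooth functions with $\chi_-+\chi_+=1$ and $\chi_\pm=1$ for $\pm t\ge1$. For each sign, the operators

$$L_0\chi_\pm,\quad L_\pm\chi_\pm,\quad \chi_\pm L_\pm,\quad \chi_\pm L_0$$

differ by operators of order at most one whose values are supported in a fixed bounded interval. These differences are compact. So $\chi_-L_-^{-1}+\chi_+L_+^{-1}$ and $L_-^{-1}\chi_-+L_+^{-1}\chi_+$ are right and left inverses of $L_0$ modulo compact operators. Thus $L_0$ is Fredholm.

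Let $Y_+=\{f\in Y:f=0\text{ on }t<0\}$. If $L_0z\in Y_+$, then $z|_{(-\infty,0]}$ lies in the $2n$-dimensional solution space of $L_-z=0$. Forward uniqueness for delay equations therefore gives $\dim\ker L_0\le2n$.

Choose distinct zeros $\lambda_1,\dots,\lambda_N$ of $\det\Delta$ with real part greater than $\theta$. Let $v_\nu\ne0$ be a left null vector of the symbol of $L_+$ at $\lambda_\nu$. The bounded map

$$\Lambda:Y_+\to\mathbb C^N,\qquad(\Lambda f)_\nu=\int_0^\infty e^{-\lambda_\nu t}v_\nu f(t)\,dt,$$

is onto, since distinct exponentials are linearly independent.

If $z\in X$ vanishes on $(-\infty,0]$, then $L_0z=L_+z\in Y_+$, and taking Laplace transforms gives $\Lambda L_0z=0$. Such $z$ form a subspace of codimension at most $2n$ in $L_0^{-1}(Y_+)$. Hence $\Lambda(Y_+\cap\operatorname{Ran}L_0)$ has dimension at most $2n$. It follows that $\operatorname{codim}\operatorname{Ran}L_0\ge N-2n$, so the index is at most $4n-N=-2$. ∎

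### 4.3. Transversality

**Lemma 9.** $\operatorname{Ran}L+\operatorname{Ran}G=Y$.

*Proof.* We first bound the derivatives of $x=(\psi^0,(\psi^0)')$. Work in the Banach algebra of bounded continuous functions in weighted $L^2$, with the sum of the two norms.

Equation (11) has the form $x'=Mx+\mathcal Q(x,x)$. Here $M$ is a constant matrix, and $\mathcal Q$ is a bounded bilinear map built from products and convolutions. So $x$ is smooth, and by Leibniz's rule the numbers $a_m=\|x^{(m)}\|/m!$ satisfy

$$(m+1)a_{m+1}\le Ka_m+K\sum_{l=0}^ma_la_{m-l}.$$

By induction,

$$a_m\le a_0K_1^m,\qquad K_1=K(1+a_0).\tag{12}$$

The sum of the two ranges is closed, because $\operatorname{Ran}L$ is closed and has finite codimension. Let $y\in Y$ be orthogonal to both ranges. We show that $y=0$.

*Case 1: row $i$ of $B$ is nonzero.* Put $f=(B\psi^0)_i>0$ and

$$F(s)=\int_{\mathbb R}y_i(t)\psi_i^0(t)f(t-s)e^{-2\theta t}\,dt.$$

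By (12) and Cauchy–Schwarz, $|F^{(m)}(s)|\le Ke^{-\theta s}m!\,K_1^m$. Thus $F$ is real analytic on $\mathbb R$, and $F(+\infty)=0$.

Orthogonality to $\operatorname{Ran}G$ gives $\int h_iF=0$ for every continuous $h_i$ on $[\tau-1,\tau]$ with mean zero. So $F$ is constant on that interval, and therefore $F\equiv0$.

Now $e^{\theta s}F(s)$ is the correlation of the $L^2$ function $e^{-\theta t}y_i\psi_i^0$ with $e^{-\theta t}f$. The latter is positive and decays exponentially at both ends. Its Fourier transform is thus analytic and nonzero almost everywhere. Hence $y_i\psi_i^0=0$, and $y_i=0$.

*Case 2: row $i$ of $B$ is zero.* Then

$$(Lz)_i=\varepsilon_0d_iz_i''-z_i'+r_i(1-2\alpha_i\psi_i^0)z_i$$

involves only $z_i$. Given $\varphi\in C_c(\mathbb R)$, solve $(Lz)_i=\varphi$ with $z_i=0$ to the right of $\operatorname{supp}\varphi$. Both characteristic roots of the limiting equation at $-\infty$ exceed $r_i$. So $z_i,z_i',z_i''$ are $O(e^{r_it})$ there.

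Setting the other components equal to zero gives $z\in X$. For $j\neq i$, either $y_j=0$ by Case 1, or $(Lz)_j=0$. Hence

$$0=\langle y,Lz\rangle_Y=\int y_i\varphi\,e^{-2\theta t}dt,$$

and $y_i=0$. ∎

### 4.4. The dimension count

Let $m=\dim\ker L$, and let $\Pi$ be the orthogonal projection of $X$ onto $\ker L$. By Lemmas 8 and 9, there is a finite-dimensional subspace $H\subset E$, on which $G$ is injective, such that

$$Y=\operatorname{Ran}L\oplus GH,\qquad\dim H\ge m+2.$$

Write $E=H\oplus E_1$ with $E_1$ closed. The bounded inverse theorem gives

$$
\|z\|_X+\|h\|_\infty\le K\big(\|Lz+Gh\|_Y+\|\Pi z\|_X\big)\qquad(z\in X,\ h\in H).\tag{13}
$$

Take two points $(\psi,\varepsilon,k)$ and $(\tilde\psi,\tilde\varepsilon,\tilde k)$ in the $\delta$-ball of $\mathcal S_\theta$ about $(\psi^0,\varepsilon_0,k^0)$, where $\delta\leq1$. Put $z=\psi-\tilde\psi$. Subtract their equations (11), using

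$$
\begin{aligned}
\varepsilon\psi''-\tilde\varepsilon\tilde\psi''&=\varepsilon z''+(\varepsilon-\tilde\varepsilon)\tilde\psi'',\\
\psi_iV_i^k[\psi]-\tilde\psi_iV_i^{\tilde k}[\tilde\psi]&=z_iV_i^k[\psi]+\tilde\psi_iV_i^k[z]+\tilde\psi_i\,\big((k_i-\tilde k_i)*(B\tilde\psi)_i\big).
\end{aligned}
$$

Compare each term with the corresponding term of $L$ or $G$. Estimating products by one supremum norm and one $Y$-norm, we get

$$
\|Lz+G(k-\tilde k)\|_Y\le K|\varepsilon-\tilde\varepsilon|+K\delta\big(\|z\|_X+\|k-\tilde k\|_\infty\big),\tag{14}
$$

with $K$ independent of $\delta$.

Write $k=k^0+h+e$ with $h\in H$ and $e\in E_1$, and similarly for $\tilde k$. For small $\delta$, (13) and (14) give

$$\|h-\tilde h\|_\infty\le K\big(\|e-\tilde e\|_\infty+|\varepsilon-\tilde\varepsilon|+\|\Pi\psi-\Pi\tilde\psi\|_X\big).$$

So, on this ball, $h$ is a Lipschitz function of $(e,\varepsilon,\Pi\psi)$. Apply McShane's extension theorem to each coordinate to extend it to a Lipschitz map $\Phi:E_1\times\mathbb R^{m+1}\to H$. For some compact $Z\subset\mathbb R^{m+1}$, the projection of the ball is contained in

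$$\Sigma=\{k^0+e+\Phi(e,\zeta):e\in E_1,\ \zeta\in Z\}.$$

The set $\Sigma$ is closed, because $Z$ is compact and the projection onto $E_1$ is continuous. It meets each translate of $H$ in $k^0+E$ in a Lipschitz image of $Z$. This image has measure zero, since $\dim H\ge m+2$. Thus $\Sigma$ has empty interior and is nowhere dense. This proves Theorem 3. ∎

In the Main Theorem, $1\Rightarrow2$ follows from Theorems 1 and 2, $2\Rightarrow3$ is immediate, and $3\Rightarrow1$ follows from Theorem 3 and Baire's theorem.

## 5. Classification and nonmonotone waves

### Proof of Theorem 4

We return to the variable $\xi$. By Theorem 1, only injectivity remains. As in the scalar argument of [6], we apply a maximum principle to an exponentially weighted difference.

The condition $c\ge c^\sharp$ means that the intervals $[\gamma_i,\Gamma_i]$ have a common point. Hence $\lambda=\min_i\Gamma_i$ belongs to all of them.

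Let $\psi,\varphi$ be waves of speed $c$ with the same amplitude. Put $z=\psi-\varphi$, $\mu=(\psi+\varphi)/2$, and

$$f_i=\psi_iV_i[\psi]-\varphi_iV_i[\varphi]=z_iV_i[\mu]+\mu_iV_i[z].$$

Subtracting the two copies of (2), and the two copies of (6), gives

$$
d_iz_i''-cz_i'+r_iz_i=r_if_i,\qquad z_i'-\Gamma_iz_i=\frac{r_i}{d_i}\int_{-\infty}^\xi e^{\gamma_i(\xi-t)}f_i(t)\,dt.\tag{15}
$$

**Decay at $-\infty$.** Fix $0<\delta<\min_j\gamma_j$. The tail asymptotics give $f_i=O(e^{(\gamma_i+\delta)\xi})$. If $z=O(e^{\beta\xi})$, then also $f_i=O(e^{(\beta+\delta)\xi})$. Using the stronger of these two bounds in (15), we obtain

$$z_i'-\Gamma_iz_i=O(e^{(\beta+\delta)\xi}),\qquad\text{and so}\qquad z_i=O\big(e^{\min\{\beta+\delta/2,\,\Gamma_i\}\xi}\big).$$

Starting from $\beta=0$, finitely many iterations give $z=O(e^{\lambda\xi})$. One more iteration shows that $e^{-\lambda\xi}z_i$ has a finite limit at $-\infty$, and that this limit is zero if $\Gamma_i>\lambda$.

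**Maximum principle.** Choose $\rho'\in(\rho,2)$ and put $v=\sum_{l\ge0}(A^{-1}B/\rho')^l\mathbf 1$. Then $v$ is positive and $Bv\le\rho'Av$. The functions $Z_i=e^{-\lambda\xi}z_i/v_i$ are bounded and vanish at $+\infty$.

Suppose that $S=\max_i\sup|Z_i|>0$. Exchanging $\psi$ and $\varphi$ if necessary, we have $S=\sup Z_i$ for some $i$. Wherever $Z_i>\rho'S/2$,

$$
e^{-\lambda\xi}f_i\ge\mu_i\big(2\alpha_iv_iZ_i-(Bv)_iS\big)>0.\tag{16}
$$

The first equation in (15) reads

$$d_iZ_i''+(2d_i\lambda-c)Z_i'+(d_i\lambda^2-c\lambda+r_i)Z_i=r_ie^{-\lambda\xi}f_i/v_i.$$

If $Z_i$ attains the value $S$, the left side is nonpositive at that point, contradicting (16).

Otherwise $Z_i(-\infty)=S$, which forces $\Gamma_i=\lambda$. By (16), $f_i>0$ near $-\infty$. The second equation in (15) then gives $Z_i'>0$ there, so $Z_i>S$, again a contradiction. Thus $z=0$. ∎

### Proof of Corollary 5

Take the waves constructed in Section 2 with $p_i=1$ and $p_j=\delta$ for $j\ne i$, and let $\delta\to0$. They satisfy (6), (7) and (8), with $b$ arbitrary. By (8), the components $j\ne i$ tend to zero locally uniformly.

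As in Step 3 of Section 2, a subsequence of the $i$th components converges locally uniformly to a wave of the scalar equation

$$d_i\phi''-c\phi'+r_i\phi(1-\alpha_i\phi-\eta_{ii}*\phi)=0.$$

Since $b_{ii}/\alpha_i\le\rho\le1$, Theorem 2 gives $\phi(+\infty)=1/c_{ii}>u_i^*$. Hence $\sup\psi_i>u_i^*$ for some small $\delta$. But $\psi_i(-\infty)=0$, and $\psi_i(+\infty)=u_i^*$ by Theorem 2. So $\psi_i$ is not monotone. ∎

## References

1. G. Lin and S. Ruan, Traveling wave solutions for delayed reaction–diffusion systems and applications to diffusive Lotka–Volterra competition models with distributed delays, *J. Dynam. Differential Equations* 26 (2014), 583–605; arXiv:1305.4030.
2. G. Lin, Minimal wave speed of competitive diffusive systems with time delays, *Appl. Math. Lett.* 76 (2018).
3. S. Pan and H.-B. Shi, Minimal wave speed of competitive lattice dynamical systems with delays, *Adv. Difference Equ.* 2018:279.
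4. K. Hasik and S. Trofimchuk, Slowly oscillating wavefronts of the KPP-Fisher delayed equation, arXiv:1206.0484.
5. K. Hasik, J. Kopfová, P. Nábělková and S. Trofimchuk, Traveling waves in the nonlocal KPP-Fisher equation: different roles of the right and the left interactions, arXiv:1504.06902.
6. A. Solar and S. Trofimchuk, A simple approach to the wave uniqueness problem, arXiv:1808.04857.
7. M. M. Tang and P. C. Fife, Propagating fronts for competing species equations with diffusion, *Arch. Rational Mech. Anal.* 73 (1980), 69–77.
8. C.-C. Chen, T.-Y. Hsiao and S.-C. Wang, Non-monotone traveling waves of the weak competition Lotka–Volterra system, arXiv:2510.04501.
9. J. Hofbauer and J. W.-H. So, Diagonal dominance and harmless off-diagonal delays, *Proc. Amer. Math. Soc.* 128 (2000), 2675–2682.
10. T. Faria, Sharp conditions for global stability of Lotka–Volterra systems with distributed delays, *J. Differential Equations* 246 (2009).
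11. S. Smale, An infinite dimensional version of Sard's theorem, *Amer. J. Math.* 87 (1965), 861–866.
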